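\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lambda_{\sigma,m}}
\newcommand{\ms}{\mu_{\sigma,m}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{Principal eigenvalues of nonlocal operators with an arbitrary drift:\\ the small-range phase diagram in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

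\begin{document}
\maketitle

\begin{abstract}
We study the generalized principal eigenvalue of $\sigma^{-m}(J_\sigma*u-u)+q\cdot\nabla u+au$ as $\sigma\to0$. Vo found five asymptotic regimes in one dimension, for smooth coefficients and a drift bounded away from zero. We obtain all five on $\R^N$ and on bounded Lipschitz domains, for every bounded uniformly continuous drift. The minimal speed is replaced by three Hamilton--Jacobi critical values. We then treat the case in which these values vanish. For a Lipschitz drift on a bounded domain this happens exactly when the flow has a trapped orbit, and the eigenvalue is then bounded for $0\le m<2$. For every Lipschitz drift and every $0<m<2$, the eigenvalue is asymptotic to the ergodic constant of a single local equation. This equation can be taken linear if $m>1$, but not in general, even in the presence of trapped orbits. If the recurrent dynamics is hyperbolic, the limit is given by a topological pressure for $0<m<2$, and a further transition occurs at $m=0$.
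\end{abstract}

\tableofcontents

\section{Definitions and main results}

This paper concerns nonlocal dispersal with advection when the dispersal range tends to zero. The dimension is arbitrary, and the drift may vanish or recirculate.

Without drift, the small-range limits were found by Berestycki, Coville and Vo \cite{BCV}. For a drift of fixed sign on an interval, the spectral theory was developed by Coville and Hamel \cite{CH}; see \cite{DFN} for constant coefficients and \cite{TZ} for more general kernels. In that setting Vo \cite[Theorems~1.9 and~1.11]{Vo} discovered a phase diagram with five regimes, for $C^2$ coefficients and a drift with a positive lower bound. His upper bounds use one-dimensional eigenfunctions and localization at the slowest point of the drift.

In higher dimension a principal eigenfunction need not exist. Liang, Zhang and Zhang \cite{LZZ} characterize its existence for a fixed kernel on a compact manifold. Piatnitski and Rybalko \cite{PR} proved a Hamilton--Jacobi limit, of the same type as $\Lambda_1$ below, for nonsymmetric convolution operators without a first-order term. For second-order operators with small diffusion, the constant $\Lambda_2$ belongs to the Freidlin--Wentzell theory \cite{FW}, and the roles of invariant sets and of topological pressure were identified by Kifer \cite{K81,K90}.

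Throughout, $\Omega$ is $\R^N$ or a bounded Lipschitz domain in $\R^N$. The kernel $J\in C_c(\R^N)$ is even and nonnegative, with $\int J=1$, $J(0)>0$ and $\supp J\subset B(0,R)$. The coefficients $q:\R^N\to\R^N$ and $a:\R^N\to\R$ are bounded and uniformly continuous. For $m\ge0$ and $J_\sigma=\sigma^{-N}J(\cdot/\sigma)$, put
\[
\cA\phi(x)=\frac1{\sigma^m}\Big(\int_\Omega J_\sigma(x-y)\phi(y)\,dy-\phi(x)\Big)+q(x)\cdot\nabla\phi(x)+a(x)\phi(x).
\]
A positive $\phi\in C^1(\Omega)$ is \emph{admissible at level $\lambda$} if $\cA\phi+\lambda\phi\le0$ in $\Omega$. The generalized principal eigenvalue $\ls$ is the supremum of the admissible levels. For an elliptic operator $L$, $\lambda_1(L,\Omega)$ denotes the corresponding quantity of \cite{BNV,BR}. It is the Dirichlet principal eigenvalue when $\Omega$ is bounded.

Set
\[
Q(p)=\frac12\int J(z)(p\cdot z)^2dz,\quad \Delta_J=Q(\nabla),\quad M(p)=\int J(z)e^{p\cdot z}dz,\quad |p|_J=\max_{z\in\supp J}p\cdot z.
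\]
With suprema over $u\in C^1(\Omega)$, define
\begin{gather*}
\Lambda_2=\sup_u\inf_\Omega\{q\cdot\nabla u-Q(\nabla u)\},\qquad
\Lambda_1=\sup_u\inf_\Omega\{q\cdot\nabla u-M(\nabla u)+1\},\\
\Lambda_0=\sup_{|\nabla u|_J\le1}\ \inf_\Omega\, q\cdot\nabla u .
\end{gather*}

\begin{theorem}\label{thm:phase}
As $\sigma\downarrow0$,
\[
\begin{array}{ll}
m>2:&\sigma^{m-2}\ls\longrightarrow\lambda_1(\Delta_J,\Omega),\\[1mm]
m=2:&\ls\longrightarrow\lambda_1(\Delta_J+q\cdot\nabla+a,\Omega),\\[1mm]
1<m<2:&\sigma^{2-m}\ls\longrightarrow\Lambda_2,\\[1mm]
m=1:&\sigma\ls\longrightarrow\Lambda_1,\\[1mm]
0\le m<1:&\dfrac{\sigma}{|\log\sigma|}\ls\longrightarrow(1-m)\Lambda_0.
\end{array}
\]
\end{theorem}

Let $N=1$ and $q_*=\inf_\Omega|q|$. Pointwise maximization in $u'$ bounds the three constants from above, and affine functions attain the bounds. Hence
\[
\Lambda_2=\frac{q_*^2}{2\int z^2J},\qquad \Lambda_1=\sup_s\{q_*s-M(s)+1\},\qquad \Lambda_0=\frac{q_*}{\max\supp J},
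\]
and we recover the eigenvalue limits of \cite[Theorems~1.9 and~1.11]{Vo}. For $N\ge2$ the constants depend on the whole flow, and not only on $\inf|q|$. When $q$ is Lipschitz, let $f^t$ be its flow and let
\[
\Gamma=\{x:\ f^tx\in\overline\Omega\ \hbox{for all }t\in\R\}
\]
be the trapped set.

\begin{theorem}\label{thm:gap}
Let $\Omega$ be bounded and $q$ Lipschitz. If $\Gamma=\emptyset$, then $\Lambda_0,\Lambda_1,\Lambda_2$ are positive. If $\Gamma\ne\emptyset$, they all vanish, and $\ls=O(1)$ as $\sigma\downarrow0$ for every $0\le m<2$.
\end{theorem}

Thus no intermediate order occurs, even if $\Gamma\subset\partial\Omega$. A rigid rotation of an annulus has $\inf|q|>0$ and a bounded eigenvalue.

The next result remains precise when the constants vanish. For $\ve=\sigma^{2-m}$, put
\begin{align*}
\ms&=\sup_{u\in C^2(\Omega)}\inf_\Omega\big\{\ve\Delta_Ju+q\cdot\nabla u-a-\sigma^{-m}(M(\sigma\nabla u)-1)\big\},\\
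\nu_\ve&=\lambda_1(\ve\Delta_J+q\cdot\nabla+a,\Omega).
\end{align*}
The first number is an ergodic constant for a viscous Hamilton--Jacobi equation, of the kind studied in \cite{LL}. Replacing $M-1$ by $Q$ in that equation gives the logarithmic form of the linear problem for $\nu_\ve$.

\begin{theorem}\label{thm:local}
Let $q$ be Lipschitz and $0<m<2$. As $\sigma\downarrow0$:

\textup{(i)} $\ls=\ms+o(1+|\ms|)$.

\textup{(ii)} If $m>1$, then $\ls=\nu_\ve+o(1+|\nu_\ve|)$.

\textup{(iii)} If $\Omega$ is a bounded interval and $q$ has a zero in $\overline\Omega$, then $\ls-\nu_\ve\to0$.
\end{theorem}

For bounded $\Omega$ with $\Gamma\ne\emptyset$, the errors in (i) and (ii) are $o(1)$ by Theorem~\ref{thm:gap}. No nondegeneracy of the trapped set is required.

Under a hyperbolicity assumption the limit is explicit. Let $\cR$ be the chain recurrent set of the flow restricted to $\Gamma$. We call $\cR$ hyperbolic if it is a finite disjoint union of compact invariant sets $K_i$, each a hyperbolic equilibrium or a uniformly hyperbolic set without equilibria. Let $E^u$ be the unstable bundle and $\chi(x)=\frac{d}{dt}\big|_{t=0}\log|\det(Df^t|E^u_x)|$. With $h_\fm$ the entropy of $f^1$, put
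\[
P=\sup_\fm\Big\{h_\fm+\int(a-\chi)\,d\fm\Big\},\qquad \beta=\max_\fm\int a\,d\fm,
\]
where $\fm$ ranges over the invariant probability measures on $\cR$.

\begin{theorem}\label{thm:pressure}
Let $\Omega$ be bounded and $q\in C^1$. Assume that $\cR$ is nonempty, hyperbolic and contained in $\Omega$. Then
\[
\lim_{\sigma\downarrow0}\ls=
\begin{cases}-P,&0<m<2,\\ \min\{-P,\,1-\beta\},&m=0.\end{cases}
\]
\end{theorem}

For example, let $N=1$ and suppose that the zeros $x_i$ of $q$ in $\overline\Omega$ are simple and interior. The limit is $\min_i\{q'(x_i)_+-a(x_i)\}$ for $0<m<2$. At $m=0$, the rate $q'(x_i)_+$ is replaced by $\min\{q'(x_i)_+,1\}$. In general $-P$ is the value found by Kifer \cite{K90} for diffusions. The term $1-\beta$ comes from paths which never jump, and $\beta$ is the transport growth bound of \cite{LZZ}.

Part (iii) of Theorem~\ref{thm:local} does not extend to the plane, and hyperbolicity cannot simply be omitted if one wants a limit.

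\begin{proposition}\label{prop:example}
Let $N=2$, $J$ radial and $a=0$. There is a Lipschitz drift on an annulus, with zeros in the annulus, such that for every $0<m<2/5$ neither $\ls$ has a limit nor does $\ls-\nu_\ve$ tend to zero.
\end{proposition}

We do not decide whether $\ls-\nu_\ve\to0$ for all trapped flows when $N\ge2$ and $2/5\le m\le1$. We also do not discuss nonlocal eigenfunctions, and the proofs do not use them. The main tool is a sup-convolution of $-\log\phi$ with a logarithmic barrier, which supplies gradient bounds in place of a Harnack inequality. Sup-convolutions come from the theory of viscosity solutions \cite{CIL}. The logarithmic transform is used in \cite{PR,Vo}, and our lower bounds for $m<2$ extend Vo's exponential test functions.

\textbf{Plan of the paper.} Section~2 fixes notation and Section~3 contains the regularization. Theorems~\ref{thm:phase} and~\ref{thm:gap} are proved in Section~4, Theorem~\ref{thm:local} and Proposition~\ref{prop:example} in Section~5, and Theorem~\ref{thm:pressure} in Section~6.

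\section{Preliminary estimates}

The exponent $m$ is fixed and $\sigma$ is small. Constants and $o(\cdot)$ terms are uniform in the space variable and in the admissible function. Constant test functions give $\ls,\ms,\nu_\ve\ge-\|a\|_\infty$, so we only consider levels $\lambda$ bounded below by a fixed constant. We write
\[
d=\sigma^{-m},\qquad \ve=d\sigma^2,\qquad \ell=|\log\sigma|,\qquad
k=\begin{cases}1/\ve,&1\le m<2,\\ (1-m)\ell/\sigma,&0\le m<1,\end{cases}
\]
and
\[
\cM u=d(J_\sigma*u-u),\quad \delta_zu(x)=u(x)-u(x-\sigma z),\quad F(t)=e^t-1-t,\quad H(p)=d(M(\sigma p)-1).
\]
Define
\[
\cN[u]=q\cdot\nabla u-a-d\int J(z)(e^{\delta_zu}-1)\,dz=\cM u+q\cdot\nabla u-a-d\int J(z)F(\delta_zu)\,dz.
\]
Let $\Omega_t=\{\dist(\cdot,\Omega^c)>t\}$ and $\Omega^t=\{\dist(\cdot,\Omega)<t\}$. If $e^{-u}$ is admissible at level $\lambda$, then $\cN[u]\ge\lambda$ in $\Omega_{R\sigma}$. Conversely, restricting the convolution to $\Omega$ only decreases $\cA e^{-u}$, so
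\begin{equation}\label{eq:test}
\ls\ge\inf_\Omega\cN[u]\qquad\hbox{for every }u\in C^1(\Omega^{R\sigma}).
\end{equation}

Since $J(0)>0$, there is $c_0>0$ such that $\int_{\{z\cdot e\ge2c_0\}}J\ge c_0$ for every unit vector $e$. By evenness, $H(p)=d\int J(z)(\cosh(\sigma p\cdot z)-1)\,dz$. Therefore
\begin{equation}\label{eq:H}
\begin{gathered}
H(p)\ge\ve Q(p)\ge c\ve|p|^2,\qquad H(p)\ge c_0d\,(\cosh(c_0\sigma|p|)-1),\\
H(\theta p)\le\theta^2H(p)\ \ (0\le\theta\le1),\qquad H(p)\le(1+C\sigma^2|p|^2)\,\ve Q(p)\ \ (\sigma|p|\le1).
\end{gathered}
\end{equation}
The identity $F(t+r)-F(t)=(F(t)+t)(e^r-1)+F(r)$ shows that, if $|r(z)|\le\bar r\le1$, then
\begin{equation}\label{eq:pert}
\Big|d\int J(z)F(\sigma p\cdot z+r(z))\,dz-H(p)\Big|\le2\bar rH(p)+C\big(d\bar r^2H(p)\big)^{1/2}+d\bar r^2.
\end{equation}

There is $V\in C_c^\infty(\R^N;\R^N)$ such that, for small $t>0$, the diffeomorphism
\[
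\Phi_t(x)=x+tV(x)\quad\hbox{maps }\Omega^t\hbox{ into }\Omega_t.
\]
For $\Omega=\R^N$ take $V=0$. Otherwise, glue the inward axes of the boundary charts with a partition of unity and multiply by a large constant.

We mollify with $\rho_t=t^{-N}\rho(\cdot/t)$, where $\rho(\xi)=c(1-|\xi|^2)_+^{j_0}$ has mass one, $j_0\ge5$, and $j_0>8/m$ if $m>0$. For Lipschitz $q$ and continuous $u$ we have the Friedrichs commutator estimate (cf.\ \cite{DL})
\begin{equation}\label{eq:fried}
\big|q\cdot\nabla(\rho_t*u)-\rho_t*(q\cdot\nabla u)\big|(x)\le C\operatorname*{osc}_{B(x,t)}u .
\end{equation}
Indeed, the difference equals $\int(u(y)-u(x))\{(q(x)-q(y))\cdot\nabla\rho_t(x-y)+\operatorname{div}q(y)\rho_t(x-y)\}\,dy$.

\begin{lemma}\label{lem:smooth}
Let $G:\R^N\to\R$ be convex. Let $u$ be locally Lipschitz in $\Omega_t$, with $|\nabla u|\le K$ and $q\cdot\nabla u-G(\nabla u)\ge b$ a.e. Then $v=(\rho_t*u)\circ\Phi_{2t}\in C^2(\Omega^{2t})$ has bounded first and second derivatives, and
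\[
q\cdot\nabla v-G(\nabla v)\ge b-\omega(t),\qquad |\nabla v|_J\le\operatorname{ess\,sup}|\nabla u|_J+\omega(t).
\]
Here $\omega(t)\to0$ as $t\to0$, and $\omega$ depends on $u$ only through $K$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:smooth}}]
Let $x'=\Phi_{2t}(x)$. Average the inequality against $\rho_t(x'-\cdot)$ and apply Jensen's inequality. The points involved lie within $Ct$ of $x$, the drift is uniformly continuous, and $|\nabla v(x)-(\rho_t*\nabla u)(x')|\le CKt$. This gives both estimates.
\end{proof}

From \cite{BNV,BR} we use three facts about uniformly elliptic operators $L$ with constant principal part and bounded coefficients. The value $\lambda_1(L,\Omega)$ is the limit of the Dirichlet principal eigenvalues along an exhaustion by smooth bounded domains. The equation $(L+\lambda_1(L,\Omega))\varphi=0$ has a positive solution in $\Omega$. On a bounded Lipschitz domain, no other Dirichlet eigenvalue has a nonnegative eigenfunction.

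\section{Regularization of supersolutions}

Let $e^{-\psi}$ be admissible at level $\lambda$. Put $C_0=\max\{R,2R^2/c_0\}$. For $n\ge2$ and $\eta\ge C_0\sigma$, define
\[
g(\xi)=(1-|\xi|^2/\eta^2)_+,\qquad
\Psi(x)=\max_{|\xi|<\eta}\{\psi(x+\xi)+n\log g(\xi)\}\quad(x\in\Omega_\eta).
\]
As a supremum of translates of $\psi$, the function $\Psi$ is locally Lipschitz. In this section $x\in\Omega_{2\eta}$ is a point of differentiability of $\Psi$, $\xi$ is a maximizer, $y=x+\xi$ and $p=\nabla\Psi(x)$.

\begin{lemma}\label{lem:sup}
Put $\kappa=R^2\sigma^2(n/\eta^2+|p|/\eta)$. Then $\nabla\psi(y)=p$ and, for $|z|\le R$,
\begin{equation}\label{eq:incr}
\delta_z\psi(y)\ge\delta_z\Psi(x),\quad
e^{\delta_z\psi(y)}\ge\Big(1+\frac{\sigma p\cdot z-\kappa}n\Big)_+^n,\quad
e^{-\delta_z\Psi(x)}\ge\Big(1-\frac{\sigma p\cdot z+\kappa}n\Big)_+^n.
\end{equation}
Let $F_n(t)=(1+t/n)_+^n-1-t$. Then
\begin{equation}\label{eq:coercive}
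\lambda\le q(y)\cdot p+\|a\|_\infty+d\kappa-c_0d\,F_n(c_0\sigma|p|)\,\mathbf 1_{\{|p|\ge C_0n\sigma/\eta^2\}}.
\end{equation}
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:sup}}]
The function $\psi(\cdot+\xi)+n\log g(\xi)$ touches $\Psi$ from below at $x$, and $\xi$ is an interior maximizer. Hence $p=\nabla\psi(y)=2n\xi/(\eta^2g(\xi))$. It follows that $n/g(\xi)=n+p\cdot\xi/2\le n+\eta|p|$, and
\[
\frac{g(\xi\mp\sigma z)}{g(\xi)}=\Big(1\pm\frac{\sigma p\cdot z}n-\frac{\sigma^2|z|^2}{\eta^2g(\xi)}\Big)_+\ge\Big(1+\frac{\pm\sigma p\cdot z-\kappa}n\Big)_+.
\]
The three inequalities in \eqref{eq:incr} follow by using, in this order, the competitor $\xi$ for $\Psi(x-\sigma z)$, the competitor $\xi-\sigma z$ for $\Psi(x)$, and the competitor $\xi+\sigma z$ for $\Psi(x-\sigma z)$.

Since $y\in\Omega_{R\sigma}$, we have $\cN[\psi](y)\ge\lambda$. Using \eqref{eq:incr} and $\int zJ=0$, we get
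\[
\lambda\le q(y)\cdot p-a(y)+d\kappa-d\int J(z)F_n(\sigma p\cdot z-\kappa)\,dz.
\]
The function $F_n$ is nonnegative, convex and increasing on $[0,\infty)$. If $|p|\ge C_0n\sigma/\eta^2$, then $\kappa\le c_0\sigma|p|$. Restricting the integral to $\{z\cdot p\ge2c_0|p|\}$ proves \eqref{eq:coercive}.
\end{proof}

Note that $F_n(t)\ge t^2/4$ for $t\ge0$. In particular \eqref{eq:coercive} shows that $\ls$ is finite for small $\sigma$.

\begin{lemma}\label{lem:grad}
Let $0\le m<2$ and $n=\ell^3$. Suppose that $\eta\to0$ and $(\sigma+\ve)/\eta=O(\sigma^c)$ for some $c>0$. Then $|p|\le Ck$ and, for $|z|\le R$,
\begin{equation}\label{eq:incr2}
\delta_z\psi(y)\ge\sigma p\cdot z-\kappa',\qquad \delta_z\Psi(x)\le\sigma p\cdot z+\kappa',\qquad
\kappa':=C\sigma^2\Big(\frac n{\eta^2}+\frac{|p|^2}n\Big)=o(1).
\end{equation}
Moreover,
\begin{equation}\label{eq:HJ}
\lambda\le q(y)\cdot p-a(y)-(1-o(1))H(p)+C\ve n/\eta^2.
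\end{equation}
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:grad}}]
Since $k\ge c/(\sigma+\ve)$, we have $n(\sigma+\ve)/\eta^2=o(k)$. Suppose $|p|\ge k$ and put $t=c_0\sigma|p|$. Then \eqref{eq:coercive} gives $dF_n(t)\le C|p|$, that is, $F_n(t)/t\le C\sigma^{m-1}$. If $m\ge1$, this yields $t\le C\sigma^{m-1}=C\sigma k$. If $m<1$, it yields $t\le2\ell$, because $F_n(t)/t$ is increasing and $F_n(2\ell)\sim\sigma^{-2}$. Thus $|p|\le Ck$, and in particular $\sigma|p|\le C\ell$.

Now \eqref{eq:incr2} follows from \eqref{eq:incr}, from $n\log(1+t/n)\ge t-t^2/n$ for $|t|\le n/2$, and from $|p|/\eta\le n/\eta^2+|p|^2/n$. Inserting it in $\cN[\psi](y)\ge\lambda$ gives
\[
\lambda\le q(y)\cdot p-a(y)-e^{-\kappa'}H(p)+d\kappa'.
\]
Finally, $d\kappa'\le C\ve n/\eta^2+CH(p)/n$ by \eqref{eq:H}.
\end{proof}

\section{The small-range phase diagram}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:phase} for $m<2$}]
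Let $(G,\Lambda)$ be $(Q,\Lambda_2)$, $(M-1,\Lambda_1)$ or $(0,\Lambda_0)$ according as $m>1$, $m=1$ or $m<1$. We must show that $\ls/k\to\Lambda$. For $m\ge1$, $H(kp)/k\to G(p)$ locally uniformly by \eqref{eq:H}. For $m<1$ and $|p|_J\le1$, we have $H(kp)/k\le d\sigma^{m-1}/k\to0$.

\smallskip\noindent\emph{Step 1: the lower bound.}
We may assume $\Lambda>0$. Let $0<b<\Lambda$ and take a competitor $u$ for $\Lambda$ whose infimum exceeds $b$. Its gradient is bounded, by superlinearity of $G$ or by the constraint. Lemma~\ref{lem:smooth}, with a small fixed $t$, gives $v\in C^2(\Omega^{2t})$ with bounded first and second derivatives and $q\cdot\nabla v-G(\nabla v)\ge b$. If $m<1$, we also arrange $|\nabla v|_J\le1$ by dividing by $1+\omega(t)$. Since $\delta_zv=\sigma z\cdot\nabla v+O(\sigma^2)$ and $k\sigma^2\to0$,
\[
\frac{\cN[kv]}k\ge q\cdot\nabla v-\frac ak-e^{Ck\sigma^2}\frac{H(k\nabla v)}k-C\ve\ge b-o(1).
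\]
By \eqref{eq:test}, $\liminf\ls/k\ge\Lambda$.

\smallskip\noindent\emph{Step 2: the upper bound.}
Apply Lemma~\ref{lem:grad} with $\lambda=\ls-1$ and $\eta=1/\ell$. The function $u=\Psi/k$ satisfies $|\nabla u|\le C$ and
\[
\frac{\ls}k\le q\cdot\nabla u-(1-o(1))\frac{H(k\nabla u)}k+o(1)\qquad\hbox{a.e. in }\Omega_{2\eta}.
\]
If $m\ge1$, Lemma~\ref{lem:smooth} with $t=2\eta$ gives $\ls/k\le\Lambda+o(1)$.

If $m<1$, the inequality implies $H(k\nabla u)\le Ck$, so $M((1-m)\ell\nabla u)\le C\ell\sigma^{m-1}$. Balls of a fixed radius centered in $\supp J$ have $J$-mass bounded below. Hence $\log M(p)/|p|_J\to1$ as $|p|\to\infty$, and therefore $|\nabla u|_J\le1+o(1)$. Discard the term containing $H$, apply Lemma~\ref{lem:smooth} with $G=0$, and divide by $1+o(1)$. This gives $\ls/k\le\Lambda_0+o(1)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:phase} for $m\ge2$}]
Put $\tau=\sigma^{m-2}$, $\tau_0=\lim\tau\in\{0,1\}$ and $L=\Delta_J+\tau_0(q\cdot\nabla+a)$.

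\smallskip\noindent\emph{Step 1: the upper bound.}
Let $b>\lambda_1(L,\Omega)$. Choose a smooth bounded domain $U\Subset\Omega$ whose principal eigenpair $(b',\varphi)$ satisfies $b'<b$. For small $\theta>0$,
\[
(L+b)\varphi^{1+\theta}=\varphi^{\theta-1}\big\{\theta(1+\theta)Q(\nabla\varphi)+(b-(1+\theta)b'-\theta\tau_0a)\varphi^2\big\}\ge c>0\quad\hbox{in }U,
\]
by the Hopf lemma. Extend $\varphi^{1+\theta}$ by zero, subtract a small constant and mollify. We obtain $w\in C^3(\R^N)$ with $\emptyset\ne\{w>0\}\Subset U$ and $(L+b)w\ge c/2$ on $\{w>0\}$. By Taylor's formula, $\tau\cA w+bw>0$ on this set for small $\sigma$. If $\phi$ is admissible at level $\lambda$, scale it so that $\phi\ge w$ in $\Omega$ with equality somewhere. At the contact point $\cA\phi\ge\cA w$, whence $\tau\lambda<b$.

\smallskip\noindent\emph{Step 2: the lower bound.}
Let $b<\lambda_1(L,\Omega)$. We claim that $(L+b')\varphi=0$ has a positive solution in $\Omega^{3r}$ for some $r>0$ and $b'>b$. For $\Omega=\R^N$ this was recalled in Section~2. For bounded $\Omega$, take smooth domains $U_j\supset\overline\Omega$ decreasing to $\overline\Omega$. Their $L^2$-normalized principal eigenfunctions are bounded in $H^1(\R^N)$. A subsequence converges in $L^2$ to a function vanishing outside $\overline\Omega$, which belongs to $H_0^1(\Omega)$ because $\Omega$ is Lipschitz. This limit is a nonnegative eigenfunction. Hence $\lambda_1(L,U_j)\to\lambda_1(L,\Omega)$, which proves the claim.

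The elliptic Harnack inequality and interior estimates give $\sup_{B(x,r)}(\varphi+|\nabla\varphi|)\le C\inf_{B(x,r)}\varphi$ for $x\in\Omega$. By uniform continuity of the coefficients, a fixed mollification $\phi$ of $\varphi$ satisfies $L\phi+\frac12(b+b')\phi\le0$ in $\Omega$. Its derivatives of order at most three are bounded by $C\phi(x)$ on $B(x,r/2)$. Taylor's formula now gives $\tau\cA\phi+b\phi\le0$ in $\Omega$ for small $\sigma$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:gap}}]
Suppose $\Gamma=\emptyset$ and put $W=\min\{1,\dist(\cdot,\Omega)\}$. No forward orbit remains in $\overline\Omega$. By compactness, there are $T,c>0$ with $\int_0^TW(f^sx)\,ds\ge c$ for all $x$. Hence
\[
u(x)=-\int_0^\infty\exp\Big(-\int_0^tW(f^sx)\,ds\Big)dt
\]
is continuous. It satisfies $q\cdot\nabla u=1+Wu$ along orbits, and so in distributions. By \eqref{eq:fried}, a mollification $v$ satisfies $q\cdot\nabla v\ge1/2$ on $\overline\Omega$. Small multiples of $v$ show that the three constants are positive.

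Suppose $\Gamma\ne\emptyset$, and let $\lambda$ be an admissible level. Use Lemma~\ref{lem:sup} with $n=2$ and $\eta=C_0\sqrt\ve\ge C_0\sigma$. Then $d\kappa\le C(1+\sqrt\ve|p|)$, and $\ve|p|^2\le C$ whenever the indicator in \eqref{eq:coercive} vanishes. In all cases,
\[
\lambda\le q(y)\cdot p+C-c\ve|p|^2.
\]
Put $v=\Psi\circ\Phi_{2\eta}$, and apply this inequality at $\Phi_{2\eta}(x)$. Since $q$ is Lipschitz, $|D\Phi_{2\eta}(x)q(x)-q(y)|\le C\eta$. Thus, for a.e.\ $x\in\Omega^{2\eta}$,
\[
q\cdot\nabla v(x)\ge\lambda-C+c\ve|p|^2-C\sqrt\ve|p|\ge\lambda-C.
\]
By \eqref{eq:fried}, a mollification of $v$ satisfies the same inequality on $\overline\Omega$, with $C+1$ in place of $C$. This function is bounded along an orbit in $\Gamma$, so $\lambda\le C+1$. Hence $\ls=O(1)$, and the three constants vanish by Theorem~\ref{thm:phase}.
\end{proof}

\section{Reduction to a local problem}

In this section $q$ is Lipschitz and $0<m<2$. To keep terms of order one, we regularize slightly below the diffusive length $\sqrt\ve$. Multiplying the test function by $\theta<1$ then absorbs the errors.

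\begin{proposition}\label{prop:transfer}
Let $\eta=\sqrt\ve/\ell$. Let $\Psi$ be locally Lipschitz in $\Omega_\eta$ and satisfy, in distributions,
\begin{equation}\label{eq:weak}
\cD\Psi+q\cdot\nabla\Psi-a\ge\lambda+H(\nabla\Psi)-o\big(1+H(\nabla\Psi)\big)\qquad\hbox{in }\Omega_{2\eta}.
\end{equation}
Assume either that $\cD=\ve\Delta_J$, or that $\cD=\cM$ and $|\nabla\Psi|\le Ck$ in $\Omega_{2\eta}$. Then
\[
\min\{\ls,\ms\}\ge\lambda-o(1+|\lambda|).
\]
If $m>1$ and $\cD=\ve\Delta_J$, the conclusion also holds with $\ve Q$ in place of $H$ in \eqref{eq:weak}.
\end{proposition}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:transfer}}]
\emph{Step 1: mollification.} On $\Omega_{3\eta}$ define
\[
w=\rho_\eta*\Psi,\qquad E=\rho_\eta*H(\nabla\Psi),\qquad S=(\rho_\eta*|\nabla\Psi|^2)^{1/2}.
\]
We have $|\nabla^i\rho|\le C\sqrt\rho$ for $i\le2$. The Cauchy--Schwarz and Jensen inequalities give
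\begin{equation}\label{eq:w}
|\nabla^iw|\le C\eta^{1-i}S\quad(i=1,2,3),\qquad \ve S^2\le CE,\qquad H(\nabla w)\le E.
\end{equation}
Also $|q\cdot\nabla w-\rho_\eta*(q\cdot\nabla\Psi)|\le C\eta S\le C\sqrt E/\ell$. Mollifying \eqref{eq:weak} therefore yields
\begin{equation}\label{eq:moll}
\cD w+q\cdot\nabla w-a\ge\lambda+E-o(1+E)\qquad\hbox{in }\Omega_{3\eta}.
\end{equation}

\smallskip\noindent\emph{Step 2: bounds for $S$.}
We claim that $S\le Ck$. Only the case $\cD=\ve\Delta_J$ needs proof. There \eqref{eq:w}, \eqref{eq:moll} and $\ve\le\eta$ give $E\le C(1+S)$, hence $S\le C/\ve$. This is the claim for $m\ge1$. Since $t\mapsto\cosh\sqrt t$ is convex, \eqref{eq:H} and Jensen's inequality also give $\cosh(c_0\sigma S)\le1+CE\le C\sigma^{-2}$. Thus $\sigma S\le C\ell$, which is the claim for $m<1$.

By a covering argument, the mean of $|\nabla\Psi|^2$ over any ball of radius $\eta$ in $\Omega_{3\eta}$ is at most $Ck^2$. Moreover $\rho(\xi+\xi')\le C(\rho(\xi)+|\xi'|^{j_0})$, and $(\sigma/\eta)^{j_0}k^2\le1$ because $\sigma/\eta=\ell\sigma^{m/2}$. It follows that
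\begin{equation}\label{eq:slow}
S\le C(1+S(x'))\quad\hbox{on }B(x',2R\sigma),\qquad x'\in\Omega_{5\eta}.
\end{equation}

\smallskip\noindent\emph{Step 3: the linear terms.}
Put $v=w\circ\Phi_{5\eta}$ on $\Omega^{5\eta}$. Fix $x\in\Omega$, and evaluate $w$, $E$ and $S$ at $x'=\Phi_{5\eta}(x)$. Let $Z=\sqrt\ve(1+S)$, so that $Z^2\le C(1+E)$. By \eqref{eq:w} and \eqref{eq:slow},
\[
|\nabla v(x)-\nabla w|\le C\eta S\le CZ/\ell,\qquad \ve|\nabla^2v(x)-\nabla^2w|\le C\ve S\le C\sqrt\ve\,Z,
\]
and $|\nabla^iv|\le C\eta^{1-i}(1+S)$ on $B(x,R\sigma)$ for $i=2,3$. Taylor's formula gives
\[
|(\cM-\ve\Delta_J)v(x)|+|(\cM-\ve\Delta_J)w(x')|\le C\ve\sigma\eta^{-2}(1+S)=C\ell^2\sigma^{m/2}Z.
\]
All these errors are $o(1+E)$. Hence, for both $\cD'=\cM$ and $\cD'=\ve\Delta_J$,
\[
(\cD'v+q\cdot\nabla v-a)(x)\ge\lambda+E-o(1+E).
\]

\smallskip\noindent\emph{Step 4: the nonlinear terms.}
Fix $0<\theta<1$. Both $\theta\delta_zv(x)$ and $\theta\sigma z\cdot\nabla v(x)$ differ from $\theta\sigma z\cdot\nabla w$ by at most $\bar r=C\sigma(\eta+\sigma/\eta)(1+S)$. We have $\bar r=o(1)$ because $\sigma S\le C\ell$, and $d\bar r^2=C(\eta+\sigma/\eta)^2Z^2=o(1+E)$. By \eqref{eq:pert}, \eqref{eq:H} and \eqref{eq:w},
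\[
\max\Big\{d\int J(z)F(\theta\delta_zv(x))\,dz,\ H(\theta\nabla v(x))\Big\}\le\theta^2E+o(1+E).
\]
Consequently $\cN[\theta v](x)$, and the expression defining $\ms$ at $u=\theta v$, are both at least
\[
\theta\lambda-(1-\theta)\|a\|_\infty+\theta(1-\theta)E-o(1+E)\ \ge\ \theta\lambda-(1-\theta)\|a\|_\infty-o(1).
\]
Since $\theta<1$ is arbitrary, \eqref{eq:test} proves the first assertion.

For the last assertion take $E=\ve\rho_\eta*Q(\nabla\Psi)$. As before $S\le C/\ve$, so $\sigma S\to0$ because $m>1$. Then $H(\nabla w)\le(1+o(1))E$ by \eqref{eq:H}, and the rest of the proof is unchanged.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:local}\textup{(i)} and \textup{(ii)}}]
Apply Proposition~\ref{prop:transfer} to almost optimal functions for $\ms$. This gives $\ls\ge\ms-o(1+|\ms|)$.

Conversely, let $e^{-\psi}$ be admissible at level $\lambda$. Apply Lemma~\ref{lem:grad} with $\eta=\sqrt\ve/\ell$, and put
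\[
t(z)=\max\{\delta_z\Psi(x),\ \sigma p\cdot z-\kappa'\}.
\]
By \eqref{eq:incr} and \eqref{eq:incr2}, $\delta_z\psi(y)\ge t(z)$ and $|t(z)-\sigma p\cdot z|\le\kappa'$. Hence
\[
e^{\delta_z\psi(y)}-1\ge\delta_z\Psi(x)+F(t(z)).
\]
Since $\sigma|p|\le C\ell$, we have $d\kappa'^2\le C(\ell^{10}\sigma^m+\ell^{-4}H(p))$. So \eqref{eq:pert} gives $d\int J(z)F(t(z))\,dz\ge H(p)-o(1+H(p))$. Also $|q(y)-q(x)|\,|p|\le C\sqrt{H(p)}/\ell$. Thus $\cN[\psi](y)\ge\lambda$ implies \eqref{eq:weak} with $\cD=\cM$. Proposition~\ref{prop:transfer} yields $\ms\ge\ls-o(1+|\ls|)$, which proves (i).

The inequality $H\ge\ve Q$ gives $\ms\le\nu_\ve$. If $\varphi>0$ solves the linear equation at level $\nu_\ve$, then $\Psi=-\log\varphi$ satisfies
\begin{equation}\label{eq:linear}
\ve\Delta_J\Psi+q\cdot\nabla\Psi-a=\nu_\ve+\ve Q(\nabla\Psi).
\end{equation}
Part (ii) follows from (i) and the last assertion of Proposition~\ref{prop:transfer}.
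\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:local}\textup{(iii)}}]
By Theorem~\ref{thm:gap}, $\ls$ is bounded. By (i), $\ls\le\nu_\ve+o(1)$. For the reverse inequality we truncate the derivative of the solution $\Psi$ of \eqref{eq:linear}.

Write $\Omega=(-L,L)$, $\ve\Delta_J=\bar\ve\,\partial_{xx}$ and $\eta=\sqrt\ve/\ell$. The level $\lambda=\min\{\nu_\ve,\ls+1\}$ is bounded. Fix a small $\gamma>0$, and put $s=L/(L+2\eta)$ and $p(x)=s\Psi'(sx)/(1+4\gamma)$. Since $|sq(sx)-q(x)|\,|p|\le C\eta|p|=o(1+\bar\ve p^2)$, we get
\begin{equation}\label{eq:ric}
\bar\ve p'+qp-a\ge\lambda-C\gamma+(1+3\gamma)\bar\ve p^2\qquad\hbox{for }|x|<L+2\eta,
\end{equation}
with $C$ independent of $\gamma$. Let $b=\ell^2/\sqrt\ve$, so that $\bar\ve b^2\to\infty$ and $\sigma b\to0$.

If $x_0\in\Omega$ and $p(x_0)\ge b$, then $q(x_0)\ge(1+\gamma)\bar\ve b$. Otherwise $q\le(1+2\gamma)\bar\ve b$ on $[x_0,x_0+\eta]$, and \eqref{eq:ric} gives $p'\ge\gamma p^2/2$ there as long as $p\ge b$. Then $p$ blows up within distance $2/(\gamma b)<\eta$, which is impossible. In the same way, $p(x_0)\le-b$ implies $q(x_0)\le-(1+\gamma)\bar\ve b$.

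Therefore $\bar p=\max\{-b,\min\{p,b\}\}$ satisfies, a.e.\ in $\Omega$,
\[
\bar\ve\bar p'+q\bar p-a\ge\lambda-C\gamma+(1+\gamma/2)\bar\ve\bar p^2\ge\lambda-C\gamma+H(\bar p).
\]
Proposition~\ref{prop:transfer}, applied to a primitive of $\bar p$, gives $\ls\ge\lambda-C\gamma-o(1)$. For small $\gamma$ this forces $\lambda=\nu_\ve$, and letting $\gamma\to0$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:example}}]
The drift has slow circular channels, each interrupted by a short gap. Jumps cross the gap at a much lower cost than diffusion does.

Let $\Omega=\{1<|x|<3\}$, with coordinates $s=|x|-2$ and $\vartheta\in[-\pi,\pi]$. Choose $\zeta,\zeta_1\in C_c^\infty((1,2);[0,1])$ with $\zeta=1$ near $3/2$ and $\zeta_1=1$ near $\supp\zeta$. Choose $\zeta_2\in C_c^\infty((1,2)\setminus\supp\zeta)$ with $\zeta_2\ge|\zeta_1'|$. For $j\ge1$ put $r_j=4^{-j!}$ and $g_j(\vartheta)=\min\{1,(|\vartheta|/r_j-1)_+\}$. The field
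\[
q=s\Big(1-\sum_j\zeta(s/r_j)g_j(\vartheta)\Big)\partial_s+\sum_jr_j^{3/2}\zeta(s/r_j)\,\partial_\vartheta
\]
is Lipschitz and vanishes on $\{s=0\}$. Write $\ve\Delta_J=\bar\ve\Delta$.

\smallskip\noindent\emph{Step 1: lower bounds.}
For $r=r_i$, let $\xi$ be smooth and $2\pi$-periodic, with $\xi'=1$ for $r\le|\vartheta|\le\pi$ and $|\xi^{(l)}|\le Cr^{-l}$ for $l\le2$. Put
\[
u_i=r^{-3/2}\zeta_1(s/r)\xi(\vartheta)+K\int_0^s\big(r^{-2}\zeta_1+r^{-5/2}\zeta_2\big)(t/r)\,dt,\qquad
I=\zeta_1(s/r)\mathbf 1_{\{|\vartheta|\le r\}}+\zeta_2(s/r).
\]
The gradient of $u_i$ is supported in the band $r<s<2r$. There the radial component of $q$ is nonnegative, and it equals $s\ge r$ wherever $I>0$. For a large fixed $K$ we have $\partial_su_i\ge\frac K2(r^{-2}\zeta_1+r^{-5/2}\zeta_2)$, and hence
\[
q\cdot\nabla u_i\ge\zeta(s/r)+r^{-1}I,\qquad |\nabla u_i|^2\le C(r^{-4}+r^{-5}I),\qquad |\nabla^2u_i|\le Cr^{-7/2}.
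\]
Let $r_{j+1}\le\bar\ve\le c_1r_j^4$ with $c_1$ small and $j\to\infty$. Put
\[
u=\tfrac12\log(s^2+\bar\ve)+\sum_{i\le j}u_i,\qquad \mathcal E=\bar\ve\Delta u+q\cdot\nabla u-\bar\ve|\nabla u|^2.
\]
In a band with $i\le j$, the logarithm contributes at least $1-\zeta(s/r_i)-o(1)$, so $\mathcal E\ge1-Cc_1-o(1)$. Outside these bands, with $t=s/\sqrt{\bar\ve}$,
\[
\mathcal E=\frac{1-t^2+t^4}{(1+t^2)^2}+O\big(\sqrt{\bar\ve}+r_{j+1}^2/\bar\ve\big)\ge\frac14-o(1).
\]
Thus $\nu_\ve\ge1/4-o(1)$ in this range. When $\bar\ve=r_{j+1}$, we also have $\bar\ve|\nabla u|^2\le C$, so $H(\nabla u)=\bar\ve|\nabla u|^2+o(1)$. Along that sequence $\ls\ge1/4-o(1)$ by Theorem~\ref{thm:local}(i).

\smallskip\noindent\emph{Step 2: an upper bound.}
Now take $\bar\ve=c_1r^4$ with $r=r_j$, so that $r\asymp\sigma^{(2-m)/4}$. For an admissible level $\lambda$, apply Lemma~\ref{lem:grad} with $\eta=r^{3/2}$. Then $\ve n/\eta^2\to0$. By Fubini's theorem, choose a circle with $|s-3r/2|<\eta$ at almost every point of which $\Psi$ is differentiable. Within distance $\eta$ of its arc $|\vartheta|\ge3r$, we have $q=r^{3/2}\partial_\vartheta$. On this arc \eqref{eq:HJ} gives
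\[
\lambda\le r^{3/2}\partial_\vartheta\Psi+r^3|p|-c\ve|p|^2+o(1)\le r^{3/2}\partial_\vartheta\Psi+o(1).
\]
On the remaining arc $|\partial_\vartheta\Psi|\le Ck$. Since $\partial_\vartheta\Psi$ has mean zero on the circle,
\[
\lambda\le Cr^{5/2}k+o(1)\le C\ell\sigma^{(2-5m)/8}+o(1)=o(1).
\]
Hence $\ls\to0$ along this sequence. Together with Step~1 this proves both assertions.
\end{proof}

\section{Hyperbolic trapped sets}

We assume the hypotheses of Theorem~\ref{thm:pressure}. After a modification away from $\overline\Omega$, we may take $q\in C_c^1(\R^N)$. For a right-continuous step function $w$ with $w_0=0$, let $X_t(x)$ solve
\[
X_t=x+\int_0^tq(X_s)\,ds+w_t.
\]
We call $w$ \emph{$\delta$-small} if $|w_s-w_j|\le\delta$ for $s\in[j,j+1]$ and all integers $j$ in the time range considered. On a fixed time interval, the diffeomorphisms $X_t$ then tend to $f^t$ in $C^1$ as $\delta\to0$, uniformly in $w$.

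If $w$ is the compound Poisson process with rate $d$ and jump density $J_\sigma$, then $X$ is a Markov process with generator $\cM+q\cdot\nabla$. For a coordinate vector $e$, the process $\exp(\pm e\cdot w_s/\sqrt\ve-sH(e/\sqrt\ve))$ is a martingale, and $H(e/\sqrt\ve)\le C$. Doob's inequality gives
\begin{equation}\label{eq:bad}
\pi_\sigma:=\mathbb P\Big(\sup_{s\le1}|w_s|>\delta\Big)\le Ce^{-\delta/\sqrt{N\ve}}.
\end{equation}
For a bounded Borel set $U$, define
\[
I_t^U(x,w)=e^{\int_0^ta(X_s)\,ds}\,\mathbf 1_{\{X_s\in U\text{ for }0\le s\le t\}},\qquad u_t^U(x)=\mathbb E\,I_t^U(x,w).
\]

\begin{lemma}\label{lem:FK}
\textup{(i)} If $U\Subset\Omega$ and $\lambda<\ls$, then $\sup_{t,x}e^{\lambda t}u_t^U(x)<\infty$.

\textup{(ii)} If $U$ is a bounded open neighborhood of $\overline\Omega$ and $u_T^U\le e^{-\lambda T}$ for some $T>0$, then $\ls\ge\lambda$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:FK}}]
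(i) Multiply an admissible function by a cutoff with values in $[0,1]$, equal to one near $\overline U$. The product $\phi\in C_c^1(\Omega)$ satisfies $(\cM+q\cdot\nabla+a+\lambda)\phi\le0$ near $\overline U$. Dynkin's formula gives $e^{\lambda t}u_t^U\inf_U\phi\le\phi$.

(ii) By the Markov property, $u_t^U\le Ce^{-\lambda t}$ for all $t$. Let $W=\dist(\cdot,\Omega)/\dist(\cdot,U^c)\in[0,\infty]$. For $\lambda'<\lambda$, put
\[
\phi(x)=\int_0^\infty\mathbb E\exp\Big(\int_0^t(a+\lambda'-W)(X_s(x))\,ds\Big)dt.
\]
Almost surely $t$ is not a jump time, and the path is piecewise Lipschitz. If its closure meets $U^c$, then $\int_0^tW(X_s)\,ds=\infty$. So the exponential is at most $e^{\lambda't}I_t^U$. It is continuous in $x$, by Fatou's lemma where it vanishes and by uniform convergence of paths elsewhere. Hence $\phi$ is bounded, continuous, nonnegative, and positive in $U$.

Conditioning on the first jump shows that $(\cM+q\cdot\nabla+a+\lambda'-W)\phi=-1$ in $U$, along orbits and thus in distributions. Since $W=0$ on $\overline\Omega$, \eqref{eq:fried} shows that a mollification of $\phi$ is admissible at level $\lambda'$.
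\end{proof}

The next lemma is a version, stable under small forcing, of the volume estimates of Bowen and Ruelle \cite{BoRu} and Young \cite{Young}. We use the stable manifold theorem, the graph transform and the variational principle as in \cite{FH}. Let $K$ be one of the sets $K_i$, and define $P_K$ like $P$, using measures on $K$. Thus $P=\max_iP_{K_i}$.

\begin{lemma}\label{lem:volume}
Let $\gamma>0$. For every sufficiently small neighborhood $U$ of $K$, there are $\delta,C>0$ and an integer $T\ge1$ such that, for every $\delta$-small $w$,
\[
C^{-1}e^{(P_K-\gamma)t}\le\int I_t^U(x,w)\,dx\le Ce^{(P_K+\gamma)t}.
\]
The lower bound holds for $t\in T\mathbb N$ and the upper bound for all $t\ge0$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:volume}}]
It suffices to prove the bounds with a fixed multiple of $\gamma$. Write $E^{cs}=E^s\oplus\R q$, and extend $E^u$, $E^{cs}$ and $\chi$ continuously near $K$. Let $\cC^\alpha_x=\{v^u+v^{cs}:|v^{cs}|\le\alpha|v^u|\}$. Planes, disks and their volumes will have the dimension of $E^u$. Put $b_T(y)=\int_0^T(a-\chi)(f^sy)\,ds$.

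\smallskip\noindent\emph{Step 1: cones.}
For a large integer $T_0$, $Df^{T_0}$ maps $\cC^2$ into $\cC^{1/4}$ over $K$. On planes in $\cC^2$, its log-Jacobian differs from $\int_0^{T_0}\chi$ by a constant independent of $T_0$, hence by at most $\gamma T_0$. These properties persist under small perturbations of the linear map, and a difference $X_{T_0}(x')-X_{T_0}(x)$ is an average of derivatives applied to $x'-x$. By iteration there is $r_0>0$ with the following properties, for $r_0$-small $w$, paths within $r_0$ of $K$, and $t\in T_0\mathbb N$:
\begin{itemize}
\item[(a)] the Jacobian of $DX_t(x)$ on a plane in $\cC^1_x$ is $\exp\big(\int_0^t\chi(X_s)\,ds+O(\gamma t)\big)$;
\item[(b)] if the paths from $x$ and $x'$ stay $r_0$-close and $x'-x\in\cC^1_x$, then $X_t(x')-X_t(x)\in\cC^1_{X_t(x)}$.
\end{itemize}
We also require that $a$ and $\chi$ vary by at most $\gamma$ over distances $r_0$, and that $E^u_y\subset\cC^1_x\subset\cC^2_y$ for $y\in K$ and $|x-y|\le r_0$.

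\smallskip\noindent\emph{Step 2: the upper bound.}
By the variational principle, $P_K$ is the topological pressure of $a-\chi$ on $K$. So for a large $T\in T_0\mathbb N$ there is a $(T,r_0/4)$-spanning set $Y\subset K$ with $\sum_Ye^{b_T}\le e^{(P_K+\gamma)T}$. If $U$ and $\delta$ are small, a path in $U$ stays, during each block $[jT,(j+1)T]$, within $r_0/2$ of the orbit segment of some $y_j\in Y$.

Fix an itinerary $y_0,\dots,y_{n-1}$ and an affine plane $\Pi$ parallel to $E^u_{y_0}$. Let $A\subset\Pi$ be the set of initial points following this itinerary. By (b), $X_{nT}(A)$ is a graph with bounded Lipschitz constant and diameter at most $r_0$. Its volume is therefore bounded. By (a) and the area formula,
\[
\int_Ae^{\int_0^{nT}a(X_s)\,ds}\le C\exp\Big(\sum_jb_T(y_j)+O(\gamma nT)\Big).
\]
Integrate over the parallel planes and sum over the itineraries. This proves the upper bound for $t=nT$, and hence for all $t$.

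\smallskip\noindent\emph{Step 3: separated sets.}
Choose an ergodic $\fm$ on $K$ with $h_\fm+\int(a-\chi)\,d\fm\ge P_K-\gamma$, and let $K'=\supp\fm$. Let $B_T(y,r)$ denote a Bowen ball. The quantity $\liminf_T-T^{-1}\log\fm(B_T(y,r))$ is monotone along orbits, hence a.e.\ constant. By the Brin--Katok formula \cite{BK} it tends to $h_\fm$ as $r\to0$. Fix $r_1$ for which it exceeds $h_\fm-\gamma$.

Every set of positive measure has a subset of positive measure on which this estimate and Birkhoff's theorem for $a-\chi$ hold uniformly. Take maximal separated subsets of such sets, and use a finite cover of $K'$. We find that, for each $r'>0$ and all large $T$, every ball $B(y,r')$ with $y\in K'$ contains a $(T,r_1)$-separated set $Y\subset K'$ with
\begin{equation}\label{eq:sep}
\sum_{y'\in Y}e^{b_T(y')}\ge e^{(P_K-4\gamma)T}.
\end{equation}

\smallskip\noindent\emph{Step 4: the lower bound.}
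Fix a small $\alpha>0$, then a small $r>0$, then a large $T\in T_0\mathbb N$. A \emph{disk} at $y\in K'$ is a set $\{y+v+g(v):v\in E^u_y,\ |v|\le r\}$, where $g$ is a $C^1$ map into $E^{cs}_y$ with $|g(0)|\le\alpha r$ and $|Dg|\le\alpha$.

Let $D$ be a disk at $y$, and take $Y$ as in \eqref{eq:sep} with $r'=\alpha r$. By transversality, $D$ meets the local weak stable manifold of each $y'\in Y$ at a point $z$ with $|z-y|\le C\alpha r$. Then $f^sz$ approaches $f^{s+s_0}y'\in K'$ exponentially fast, for some $|s_0|\le C\alpha r$. The graph transform along the orbit of $z$ gives a neighborhood $D(y')$ of $z$ in $D$ with two properties. First, its points stay within $Cr$ of the orbit of $y'$ during $[0,T]$, with $C$ independent of $r$ and $T$. Second, $f^TD(y')$ is a graph of radius $2r$ at $f^{T+s_0}y'$, with $|g(0)|\le\alpha r/2$ and $|Dg|\le\alpha/2$.

We choose $r$ so that $2Cr<\min\{r_0,r_1,\dist(K,U^c)\}$. The sets $D(y')$, $y'\in Y$, are then disjoint. If $\delta$ is small, the paths starting in $D(y')$ stay in $U$ up to time $T$, and $X_T(D(y'))$ contains a disk. Let $v_n$ be the infimum of $\int_DI^U_{nT}$ over all disks and all $\delta$-small $w$. Then $v_0>0$. By (a), a change of variables and \eqref{eq:sep},
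\[
v_{n+1}\ge e^{(P_K-O(\gamma))T}v_n.
\]
Integration over a family of parallel flat disks proves the lower bound.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:pressure}}]
Put $\omega=\max\{P,\beta-d\}$. If $m>0$, then $\omega=P$ for small $\sigma$. We must show that $\ls\to-\omega$. Fix $\gamma>0$.

\smallskip\noindent\emph{Step 1: the upper bound.}
Choose $K$ with $P_K=P$, and $U\Subset\Omega$ as in Lemma~\ref{lem:volume}. For integer $t$, the noise is $\delta$-small on $[0,t]$ with probability $(1-\pi_\sigma)^t$. Lemmas~\ref{lem:FK}(i) and~\ref{lem:volume} give
\[
\ls\le-P+\gamma-\log(1-\pi_\sigma)=-P+\gamma+o(1).
\]
For each $t$ there is $x\in\cR$ with $\int_0^ta(f^sx)\,ds\ge\beta t$. The event that no jump occurs gives $u_t^{\cR}(x)\ge e^{(\beta-d)t}$. Hence also $\ls\le d-\beta$.

\smallskip\noindent\emph{Step 2: paths near one hyperbolic set.}
Choose open neighborhoods $U_i$ of the $K_i$, with disjoint closures, as in Lemma~\ref{lem:volume}. Limits of empirical measures of orbits are invariant. So, if the $U_i$ are small, $\int_0^sa(f^\tau x)\,d\tau\le(\beta+\gamma)s+C$ for every orbit segment in $U_i$.

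Let $T_\sigma=\lceil\ell^2\rceil$. By \eqref{eq:bad}, $\pi_\sigma e^{CT_\sigma}\to0$ for every fixed $C$ and $\delta$. Lemma~\ref{lem:volume} therefore gives $\|u_t^{U_i}\|_{L^1}\le Ce^{(P+\gamma)t}$ for $t\le T_\sigma$. Conditioning on the first jump, we obtain for these $t$
\begin{equation}\label{eq:one}
u_t^{U_i}\le Ce^{(\beta+\gamma-d)t}+Cd\sigma^{-N}\int_0^te^{(\beta+\gamma-d)s}\|u_{t-s}^{U_i}\|_{L^1}\,ds\le\sigma^{-N-3}e^{(\omega+\gamma)t}.
\end{equation}

\smallskip\noindent\emph{Step 3: transitions.}
There are a bounded open set $U\supset\overline\Omega$, a number $\delta>0$ and an integer $n_0$ with the following property. A path in $U$ driven by a $\delta$-small $w$ leaves $\bigcup U_i$ during at most $n_0$ of the intervals $[j,j+1]$.

Suppose not. The pigeonhole principle gives closed pseudo-orbits of duration at least one, with errors tending to zero, which lie in shrinking neighborhoods of $\overline\Omega$ and meet the complement of $\bigcup U_i$. A Hausdorff limit of them is a compact invariant subset of $\overline\Omega$. The flow on this limit is chain transitive, as one sees by projecting the pseudo-orbits onto it. Hence it is contained in $\cR$, although it meets the complement of $\bigcup U_i$. This is a contradiction.

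\smallskip\noindent\emph{Step 4: the lower bound.}
Jumps have length at most $R\sigma$. So between two exceptional intervals the path remains in a single $U_i$. On $[0,T_\sigma]$ there are at most $CT_\sigma^{n_0}$ choices of the exceptional intervals and of the indices $i$. The Markov property and \eqref{eq:one} give
\[
u_{T_\sigma}^U\le CT_\sigma^{n_0}\sigma^{-(N+3)(n_0+1)}e^{(\omega+\gamma)T_\sigma}+T_\sigma\pi_\sigma e^{\|a\|_\infty T_\sigma}\le e^{(\omega+2\gamma)T_\sigma}
\]
for small $\sigma$. By Lemma~\ref{lem:FK}(ii), $\ls\ge-\omega-2\gamma$. Since $\gamma$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
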